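\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\widetilde{\mathcal G}}

\title[Symplectic connections with prescribed curvature]{Symplectic connections with prescribed Ricci tensor or Cahen--Gutt moment map}
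\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The subject of this paper is the existence of distinguished connections on a symplectic manifold $(M,\omega)$ of dimension $2n$. A \emph{symplectic connection} is a torsion-free connection $\nabla$ on $TM$ with $\nabla\omega=0$. These connections form an infinite dimensional affine space, and two equations have been proposed in order to select some of them. Both have a moment map interpretation. We prove that both can be solved on every compact symplectic manifold.

The first equation is due to Bourgeois and Cahen \cite{BC}. It is the Euler--Lagrange equation of a functional of Yang--Mills type, and reads
\[
(\nabla_X\Ric)(Y,Z)+(\nabla_Y\Ric)(Z,X)+(\nabla_Z\Ric)(X,Y)=0 .
\]
Its solutions are called \emph{preferred} connections, and they include the Ricci-flat ones. Surfaces are studied in \cite{BC}. In higher dimensions the known solutions come from additional structure: K\"ahler--Einstein metrics, symmetric spaces, coadjoint orbits \cite{CGR}, connections of Ricci type, or an induction procedure which yields Ricci-flat connections on certain non-compact manifolds \cite{CG2}. A survey is given in \cite{BCGRS}.

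The second equation is due to Cahen and Gutt \cite{CG}. For compact $M$ they found a moment map $\mu(\nabla)\in C^\infty(M)$ for the action of the Hamiltonian group on symplectic connections, and the equation asks for $\mu(\nabla)$ to be constant. Its average $\hat\mu$ is a characteristic number. Fox \cite{Fox} studied this equation in analogy with the constant scalar curvature equation. La Fuente-Gravy \cite{LF1} showed that it is necessary for the Fedosov star product of $\nabla$ to be closed. For Levi-Civita connections of K\"ahler metrics there are obstructions of Futaki and Matsushima type \cite{LF2,FO}.

As far as we know, the existence of solutions on an arbitrary compact symplectic manifold has remained open for both equations. We settle the two problems by showing that the Ricci tensor and the function $\mu$ can each be prescribed at will. Manifolds are connected and without boundary, and all tensors are smooth unless we say otherwise.

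\begin{mainthm}\label{thm:Ricci}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n\geq4$, compact or not. Every symmetric $2$-tensor $r$ on $M$ is the Ricci tensor of a symplectic connection. If $M$ is compact, every symplectic connection is the limit, in the sense of distributions, of a uniformly bounded sequence of symplectic connections with Ricci tensor $r$.
\end{mainthm}

\begin{mainthm}\label{thm:CG}
Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n\geq4$, and let $f\in C^\infty(M)$ have average $\hat\mu$. For every symplectic connection $D$ there are symplectic connections $\nabla_k$ with $\mu(\nabla_k)=f$, which converge to $D$ in $C^\alpha$ for all $\alpha<1/2$.
\end{mainthm}

The exponent $1/2$ cannot be increased (Remark \ref{rem:sharp}). The proof of Theorem \ref{thm:Ricci} also applies without a symplectic form. Gasqui \cite{Ga} solved the prescribed Ricci equation for torsion-free connections locally, in the analytic category; see \cite[Chapter 5]{Be} for the local theory. We obtain the following global statement.

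\begin{mainthm}\label{thm:affine}
On a manifold of dimension at least $3$, a covariant $2$-tensor $r$ is the Ricci tensor of a torsion-free connection if and only if its skew-symmetric part is exact. If $r$ is symmetric, the connection can be chosen to preserve any given positive density.
\end{mainthm}

We use a moment map formula from the work of Garcia-Fernandez \cite{GF} on coupled equations for K\"ahler metrics and Yang--Mills connections (see also \cite{AGG}). He considers the extension $\cX$ of the Hamiltonian group by the gauge group of a principal bundle. Its action on connections has a moment map with two components, $\Lambda F$ and $\Lambda^2(F\wedge F)$. He adds this map to a second moment map, and produces zeros of the sum by deforming a limiting system which is easier to solve.

In \S\ref{sec:mmap} we apply his formula to the symplectic frame bundle. The first component is then the Ricci tensor, and the Cahen--Gutt map is a combination of the two components. In \S\ref{sec:coupled} we couple a background connection to rapidly oscillating fields, whose moment map is added to that of the background in the limit of high frequency. The limiting coupled equations are solvable, and their linearisation is onto even when the background has symmetries. In \S\ref{sec:deform} we deform their solutions into smooth solutions of the original equations. Non-compact manifolds are treated in \S\ref{sec:noncompact}, and \S\ref{sec:examples} contains consequences and examples.

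Several other ideas that we use are not ours. The appearance of the Pontryagin form in the Cahen--Gutt map is known from \cite{Fox,LF1}. Our oscillating fields are modelled on the spirals of Nash \cite{Na} and on the plane waves of compensated compactness \cite{Ta}. Solving a curvature equation approximately in a weak norm, and then exactly by the inverse function theorem, goes back to Kazdan and Warner \cite{KW}. For a recent use of oscillations to prescribe the scalar curvature approximately, see \cite{ART}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Ricci tensor of a torsion-free connection}

Let $D$ be a torsion-free connection on a manifold $M$ of dimension $m$. Our conventions are
\[
R(X,Y)=[D_X,D_Y]-D_{[X,Y]},\qquad \Ric(Y,Z)=\tr\big(X\mapsto R(X,Y)Z\big).
\]
Any other torsion-free connection has the form $D+A$, where $A$ is a $1$-form with values in $\operatorname{End}TM$ such that $A_YZ=A_ZY$. We treat two cases together, and in each of them we define a vector bundle $\cS$ of such tensors.
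\begin{itemize}
\item[(A)] $m\geq3$, and $\cS$ consists of the $A$ with $\tr A_Y=0$ for all $Y$.
\item[(S)] $m=2n\geq4$, $D$ is symplectic, and $\cS$ consists of the $A$ for which $\omega(A_XY,Z)$ is totally symmetric.
\end{itemize}
In case (S) the endomorphisms $A_Y$ are again trace-free, and $D+\Gamma(\cS)$ is the space of all symplectic connections.

For a tensor $T$ with one contravariant index we write $\delta_DT=D_kT^k_{\cdots}$. For $A,B\in\cS$ we set
\[
Q(A,B)(Y,Z)=\tfrac12\tr(A_YB_Z+A_ZB_Y),
\]
which is symmetric in $A,B$ and in $Y,Z$. Taking the trace in $R^{D+A}=R^D+d_DA+A\wedge A$ gives
\begin{equation}\label{eq:Ric}
\Ric^{D+A}=\Ric^D+\delta_DA-Q(A,A),\qquad A\in\Gamma(\cS).
\end{equation}

\begin{lemma}\label{lem:symbol}
The operator $\delta_D\colon\Gamma(\cS)\to\Gamma(S^2T^*M)$ has surjective symbol.
\end{lemma}
\begin{proof}
The symbol at $\xi\neq0$ is $A\mapsto\xi_kA^k_{ij}$. In case (S) it is, up to sign, the contraction of a cubic form with a non-zero vector, and this is onto the quadratic forms. In case (A) choose a basis with $\xi=dx^1$. Given a symmetric tensor $s$, put $A^1_{ij}=s_{ij}$ and $A^2_{2j}=A^2_{j2}=-s_{1j}$, and let the other components vanish. Then $A\in\cS$ is mapped to $s$.
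\end{proof}

A vector $u$ and a covector $\beta$ at the same point form a \emph{null pair} if $\beta(u)=0$ in case (A), and if $\beta=\omega(u,\cdot)$ in case (S). A null pair defines an element $u\otimes\beta\otimes\beta$ of $\cS$. If $U=u\otimes\beta\otimes\beta$ and $V=v\otimes\sigma\otimes\sigma$ come from null pairs, then
\begin{equation}\label{eq:null}
\tr(U_YV_Z)=\beta(v)\sigma(u)\,\beta(Y)\sigma(Z).
\end{equation}
In particular $Q(U,U)=Q(V,V)=0$.

\begin{lemma}\label{lem:span}
The tensors $Q(U,V)$ obtained in this way span $S^2T^*_xM$.
\end{lemma}
\begin{proof}
We can arrange $\beta(v)\sigma(u)\neq0$ whenever $\beta,\sigma$ are linearly independent in case (A), and whenever $\omega(u,v)\neq0$ in case (S). Either condition is dense in the space of pairs $(\beta,\sigma)$, so the span contains all the symmetric products of two covectors.
\end{proof}

\subsection{Analytic tools}\label{subsec:tools}

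Suppose that $M$ is compact, and fix auxiliary metrics. Let $L$ be a differential operator of order $d$ with surjective symbol. Then $LL^*$ is elliptic and self-adjoint, and $\ker L^*$ is a finite dimensional space of smooth sections. Let $\Pi$ be the orthogonal projection onto it. By standard elliptic theory \cite[Chapter 13]{Tay}, the operator $G=(LL^*+\Pi)^{-1}$ is bounded from $W^{j,p}$ to $W^{j+2d,p}$ for all $j\in\mathbb Z$ and $1<p<\infty$. It is also bounded from $C^{j,\alpha}$ to $C^{j+2d,\alpha}$ for $j\geq0$ and $0<\alpha<1$. Since $\Pi G=\Pi$, the map
\begin{equation}\label{eq:K}
\cK e=(L^*Ge,\Pi e)
\end{equation}
is a right inverse of $(B,c)\mapsto LB+c$.

A sequence of continuous polynomial maps of bounded degree between Banach spaces \emph{tends to zero} if its multilinear coefficients tend to zero in norm.

\begin{lemma}\label{lem:fixed}
Let $T$ be a continuous polynomial map from a Banach space to itself, without constant or linear term. Let $S_k$ be polynomial maps of the same space which tend to zero. Then $T+S_k$ has a fixed point $x_k$ for large $k$, and $x_k\to0$.
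\end{lemma}
\begin{proof}
On a small closed ball of radius $\epsilon$ about the origin, $T$ has Lipschitz constant at most $1/4$. For large $k$ so does $S_k$, and $\|S_k(0)\|\leq\epsilon/2$. Then $T+S_k$ is a contraction of the ball, and its fixed point satisfies $\|x_k\|\leq2\|S_k(0)\|$.
\end{proof}

Finally, we call a sequence of tensors \emph{weakly null} if it is bounded in $C^0$, is supported in a fixed compact set, and tends to zero as a sequence of distributions. It then tends to zero weakly in $L^p$ for $1<p<\infty$.

\section{Moment map interpretation}\label{sec:mmap}

In this section $(M,\omega)$ is compact and $2n\geq4$. We write $\omega^{[k]}=\omega^k/k!$ and define $\Lambda$ on $2$-forms by $\tau\wedge\omega^{[n-1]}=(\Lambda\tau)\,\omega^{[n]}$. The Hamiltonian vector field $X$ of $\phi$ is given by $i_X\omega=d\phi$.

\subsection{The extended gauge group of the frame bundle}

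Let $\cA$ be the space of all connections on $TM$ preserving $\omega$, with arbitrary torsion, and put
\[
\Omega(a,b)=\int_M\tr(a\wedge b)\wedge\omega^{[n-1]} .
\]
Let $\cX$ be the group of automorphisms of the symplectic vector bundle $TM$ which cover the Hamiltonian group $\cH$. It is an extension
\[
1\to\cG\to\cX\to\cH\to1
\]
of $\cH$ by the gauge group. An element $\zeta\in\Lie\cX$ over $X$ is a derivation $\cD$ of $TM$ along $X$ preserving $\omega$. Its vertical part with respect to $\nabla\in\cA$ is the endomorphism $\theta=\nabla_X-\cD$, and
\[
[\cD,\nabla]=d_\nabla\theta+i_XR^\nabla .
\]
The next formula is that of \cite[\S2.2]{GF}. The structure group there is compact, but positivity of the pairing plays no role, as the proof shows.

\begin{proposition}[Garcia-Fernandez]\label{prop:GF}
The function
\begin{equation}\label{eq:H}
H_\zeta(\nabla)=\int_M\tr(\theta R^\nabla)\wedge\omega^{[n-1]}-\frac12\int_M\phi\,\tr(R^\nabla\wedge R^\nabla)\wedge\omega^{[n-2]}
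\end{equation}
on $\cA$ satisfies $dH_\zeta(a)=-\Omega([\cD,\nabla],a)$.
\end{proposition}
\begin{proof}
In the direction $a$, the variations of $\theta$ and $R=R^\nabla$ are $a_X$ and $d_\nabla a$. Integrating by parts,
\[
dH_\zeta(a)=\int_M\big(\tr(a_XR)-\tr(d_\nabla\theta\wedge a)\big)\wedge\omega^{[n-1]}+\int_M i_X\omega^{[n-1]}\wedge\tr(a\wedge R).
\]
The form $\omega^{[n-1]}\wedge\tr(a\wedge R)$ vanishes for degree reasons. Contracting it with $X$, we see that the last integrand equals $\big(\tr(a\wedge i_XR)-\tr(a_XR)\big)\wedge\omega^{[n-1]}$.
\end{proof}

\subsection{Restriction to symplectic connections}

Let $\nabla$ be torsion-free, and put $\varrho_\nabla=\Lambda R^\nabla$. In a symplectic basis $e_i,f_i$, the symmetry of $\omega(R(X,Y)\cdot,\cdot)$ and the first Bianchi identity give
\[
\Ric(Y,Z)=\sum_i\omega\big(R(e_i,Y)f_i-R(f_i,Y)e_i,Z\big)=\omega(\varrho_\nabla Y,Z).
\]
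Thus the gauge component of \eqref{eq:H} is the Ricci tensor. For a symmetric tensor $s$ we define $s^\sharp$ by $\omega(s^\sharp Y,Z)=s(Y,Z)$, so that $\varrho_\nabla=(\Ric^\nabla)^\sharp$.

The Lie derivative lifts $\Lie\cH$ to $\Lie\cX$, and for this lift $\theta=\nabla X$. Put $\gamma_\nabla=\delta_\nabla\varrho_\nabla$. Then
\[
\int_M\tr(\nabla X\circ\varrho_\nabla)\,\omega^{[n]}=-\int_M\gamma_\nabla(X)\,\omega^{[n]}=-\int_M\phi\,d\gamma_\nabla\wedge\omega^{[n-1]} .
\]
Hence $H_\zeta(\nabla)=-\int_M\phi\,\mu(\nabla)\,\omega^{[n]}$, where
\begin{equation}\label{eq:mu}
\mu(\nabla)\,\omega^{[n]}=d\gamma_\nabla\wedge\omega^{[n-1]}+\tfrac12\tr(R^\nabla\wedge R^\nabla)\wedge\omega^{[n-2]} .
\end{equation}
The restriction of $\Omega$ is the symplectic form of Cahen and Gutt, so $\mu$ is their moment map, up to a choice of normalisation. By Chern--Weil theory its average $\hat\mu$ is given by
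\[
\hat\mu\int_M\omega^{[n]}=-4\pi^2\,\big\langle p_1(M)\cup[\omega^{[n-2]}],[M]\big\rangle .
\]

We need the expansion of $\mu$ about a symplectic connection $D$. The symbol $*$ stands for a multilinear contraction with smooth coefficients.

\begin{lemma}\label{lem:expansion}
For $A\in\Gamma(\cS)$ we have $\mu(D+A)=\mu(D)+PA+N(A)$, where
\begin{align*}
(PA)\,\omega^{[n]}&=d\big[\delta_D(\delta_DA)^\sharp\wedge\omega^{[n-1]}+R^D*A\big],\\
N(A)\,\omega^{[n]}&=d\big[-\delta_DQ(A,A)^\sharp\wedge\omega^{[n-1]}+A*\delta_DA+A*A*A\\
&\qquad\quad+\tfrac12\tr(A\wedge d_DA)\wedge\omega^{[n-2]}\big].
\end{align*}
The third order operator $P$ has surjective symbol. If $p>2n$ and $j\geq1$, then $N$ is a continuous polynomial map from $W^{j,p}$ to $W^{j-2,p}$.
\end{lemma}
\begin{proof}
For $\nabla=D+A$ we have $\gamma_\nabla(Y)=(\delta_D\varrho_\nabla)(Y)-\tr(\varrho_\nabla A_Y)$. We substitute \eqref{eq:Ric} in this identity and use the Chern--Simons formula
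\[
\tr(R^\nabla\wedge R^\nabla)-\tr(R^D\wedge R^D)=d\tr\big(2A\wedge R^D+A\wedge d_DA+\tfrac23A\wedge A\wedge A\big).
\]
This gives the expansion. The symbol of $P$ at $\xi=\omega(X,\cdot)$ is a non-zero multiple of $A\mapsto\omega(A_XX,X)$, which is onto. The last claim holds because $W^{j,p}$ is an algebra and $W^{j-1,p}$ is a module over it.
\end{proof}

\section{The coupled equations}\label{sec:coupled}

Let $q$ be a symmetric $2$-tensor and $\eta$ a $1$-form, regarded as auxiliary fields. We consider, separately, the \emph{coupled equations}
\begin{equation}\label{eq:coupled}
\Ric^\nabla+\,q=r,\qquad\qquad\mu(\nabla)+\Lambda d\eta=f .
\end{equation}
For any $\nabla$ they can be solved for $q$ and $\eta$, provided that $r-\Ric^\nabla$ is symmetric and $f$ has average $\hat\mu$. In this section we realise $q$ and $\Lambda d\eta$ as the limiting contributions of oscillating perturbations of $\nabla$.

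We first choose the phases. Let $O_a$ be a finite collection of charts, possibly with repetitions. Let $\chi_a\in C^\infty_c(O_a)$, and let $t_a$ be a non-constant linear function of the coordinates on $O_a$. Multiplying the $t_a$ by a rapidly increasing sequence of positive constants, we obtain functions $\psi_a$ with
\begin{equation}\label{eq:nonres}
d(\psi_a\pm\psi_b)\neq0\quad\text{on }\supp\chi_a\cap\supp\chi_b,\qquad a\neq b .
\end{equation}
If $g$ is smooth with compact support and $d\psi\neq0$ on $\supp g$, then $ge^{ik\psi}$ is weakly null as $k\to\infty$, by an integration by parts. We shall apply this to the phases $\psi_a$, $2\psi_a$ and $\psi_a\pm\psi_b$.

\begin{proposition}\label{prop:wave1}
In case \emph{(A)} or \emph{(S)}, let $\cT$ be a finite dimensional space of symmetric $2$-tensors with compact support in an open set $O\subset M$. There are affine maps $W_k\colon\cT\to\Gamma(\cS)$, with values supported in a fixed compact subset of $O$, such that for every $q\in\cT$ the sequences
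\[
W_k(q),\qquad\delta_DW_k(q),\qquad Q(W_k(q),W_k(q))+q
\]
are weakly null.
\end{proposition}
\begin{proof}
Cover the supports by finitely many charts inside $O$, which we take to be Darboux charts in case (S). By Lemma \ref{lem:span}, each chart has a frame of $S^2T^*M$ formed by tensors $Q(U,V)$, where $U$ and $V$ come from constant null pairs. Using a partition of unity we write
\[
-q=\sum_ab_a(q)\,Q(U_a,V_a),\qquad U_a=u_a\otimes\beta_a\otimes\beta_a,\quad V_a=v_a\otimes\sigma_a\otimes\sigma_a .
\]
The function $b_a(q)$ is linear in $q$ and supported in a fixed compact subset of a chart $O_a$. Let $\chi_a\in C^\infty_c(O_a)$ be equal to $1$ on that subset. Since $m\geq3$, there is a non-constant linear function $t_a$ with $dt_a(u_a)=dt_a(v_a)=0$. With $\psi_a$ as in \eqref{eq:nonres}, put
\[
W_k(q)=\sum_a\big(\chi_aU_a+b_a(q)V_a\big)\cos k\psi_a .
\]
This sequence is weakly null. The derivative of the phase does not contribute to $\delta_D$, because $d\psi_a$ annihilates $u_a$ and $v_a$. Hence
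\[
\delta_DW_k(q)=\sum_a\delta_D\big(\chi_aU_a+b_a(q)V_a\big)\cos k\psi_a
\]
is weakly null as well. In $Q(W_k(q),W_k(q))$ the terms with two different indices are weakly null by \eqref{eq:nonres}. The remaining terms are
\[
\sum_a2b_a(q)\,Q(U_a,V_a)\cos^2k\psi_a=-q+\sum_ab_a(q)\,Q(U_a,V_a)\cos2k\psi_a .\qedhere
\]
\end{proof}

The Pontryagin term of \eqref{eq:H} contains one more derivative. A wave of small amplitude is therefore enough to change it.

\begin{proposition}\label{prop:wave2}
In case \emph{(S)} with $M$ compact, let $\cT$ be a finite dimensional space of $1$-forms. There are affine maps $W_k\colon\cT\to\Gamma(\cS)$ such that, for every $\eta\in\cT$ and $W_k=W_k(\eta)$,
\begin{equation}\label{eq:size}
\|W_k\|_{C^0}+\|\delta_DW_k\|_{C^0}=O(k^{-1/2}),\qquad\|W_k\|_{C^1}=O(k^{1/2}),
\end{equation}
and the following sequence is weakly null:
\[
\tfrac12\tr(W_k\wedge d_DW_k)\wedge\omega^{[n-2]}-\eta\wedge\omega^{[n-1]} .
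\]
\end{proposition}
\begin{proof}
Take a finite Darboux atlas, with $\omega=\sum dx_j\wedge dy_j$ in each chart, and a subordinate partition of unity. Let $t_a$ run through all the coordinate functions of all the charts. Let $\chi_a$ be equal to $1$ on the support of the corresponding member of the partition, and choose $\psi_a$ as in \eqref{eq:nonres}. Then
\[
2\eta=\sum_ab_a\,d\psi_a ,
\]
with $b_a$ linear in $\eta$ and $\chi_ab_a=b_a$.

Since $n\geq2$, for each $a$ there is a conjugate pair $(x_j,y_j)$ which does not contain $t_a$. Let $U_a$ and $V_a$ be defined by the null pairs $(\partial_{x_j},dy_j)$ and $(\partial_{y_j},-dx_j)$. By \eqref{eq:null}, $\tr(U_a\wedge V_a)=-dx_j\wedge dy_j$. Put
\[
w_a(s)=\chi_aU_a\cos s+b_aV_a\sin s,\qquad W_k(\eta)=k^{-1/2}\sum_aw_a(k\psi_a).
\]
The bounds \eqref{eq:size} hold because $d\psi_a$ annihilates $\partial_{x_j}$ and $\partial_{y_j}$. Moreover
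\[
\tr(W_k\wedge d_DW_k)=-\sum_{a,b}d\psi_b\wedge\tr\big(w_a(k\psi_a)\wedge w_b'(k\psi_b)\big)+O(k^{-1}).
\]
The terms with $a\neq b$ are weakly null. The expression $\tr(U\wedge V)$ is skew in $U$ and $V$, so $\tr(w_a\wedge w_a')=b_a\tr(U_a\wedge V_a)$. The term with $a=b$ is therefore $b_a\,d\psi_a\wedge dx_j\wedge dy_j$. Its product with $\omega^{[n-2]}$ equals $b_a\,d\psi_a\wedge\omega^{[n-1]}$, and the sum over $a$ is $2\eta\wedge\omega^{[n-1]}$.
\end{proof}

\begin{remark}\label{rem:coeff}
All the sequences in these two propositions are polynomials of degree at most two on the finite dimensional space $\cT$. By interpolation, the conclusions hold for each coefficient of these polynomials.
\end{remark}

\section{Deforming solutions of the coupled equations}\label{sec:deform}

In this section $M$ is compact. We perturb the solutions of \eqref{eq:coupled} to solutions of the uncoupled equations, with $1/k$ as deformation parameter. The deformation argument of \cite[\S3.2]{GF} requires the absence of infinitesimal symmetries, which form the cokernel of the linearised moment map. Here we absorb the cokernel by letting the auxiliary field vary in a finite dimensional space.

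\subsection{The Ricci tensor}

\begin{theorem}\label{thm:compact}
In case \emph{(A)} or \emph{(S)}, let $q$ be a symmetric $2$-tensor on the compact manifold $M$. There is a weakly null sequence $A_k\in\Gamma(\cS)$ such that $\Ric^{D+A_k}=\Ric^D+q$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:symbol}, \S\ref{subsec:tools} applies to $L=\delta_D$. Put $C=\ker L^*$, fix $p=2m$ and $\alpha=1/3$, and let
\[
\mathcal X=C^\alpha(\cS)\times C .
\]
The embedding $W^{1,p}\subset C^\alpha$ is compact. Hence the operator $\cK\colon L^p\to\mathcal X$ of \eqref{eq:K} is compact.

Apply Proposition \ref{prop:wave1} to $\cT=\mathbb Rq+C$. We look for a solution $A=B+W$ with $W=W_k(q+c)$ and $(B,c)\in\mathcal X$. By \eqref{eq:Ric}, the equation to be solved is
\begin{equation}\label{eq:LB}
LB+c=Q(B,B)-E_k(B,c),
\end{equation}
where
\[
E_k(B,c)=\delta_DW-\big(Q(W,W)+q+c\big)-2Q(W,B).
\]
It suffices to find a fixed point of $(B,c)\mapsto\cK Q(B,B)-\cK E_k(B,c)$.

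We claim that the polynomial maps $\cK E_k\colon\mathcal X\to\mathcal X$ tend to zero. The first two terms of $E_k$ are polynomials in $c$ with weakly null coefficients, by Remark \ref{rem:coeff}. The compact operator $\cK$ sends these coefficients to sequences which tend to zero in norm.

For the last term we must show that the operators $B\mapsto\cK Q(Z_k,B)$ tend to zero in norm whenever $Z_k$ is weakly null. Let $B_k$ be any sequence in the unit ball of $C^\alpha$. Every subsequence has a further subsequence which converges uniformly. Along the latter, $Q(Z_k,B_k)$ tends to zero weakly in $L^p$, so $\cK Q(Z_k,B_k)\to0$. This proves the claim.

Lemma \ref{lem:fixed} now gives fixed points $(B_k,c_k)\to0$ in $\mathcal X$. We have $B_k=L^*Ge_k$, where $e_k$ is the right-hand side of \eqref{eq:LB}. For fixed $k$, this is a polynomial in $B_k$ with smooth coefficients and without derivatives. So $B_k\in C^{j,\alpha}$ implies $B_k\in C^{j+1,\alpha}$, and $B_k$ is smooth. The sequence $A_k=B_k+W_k(q+c_k)$ is weakly null and solves the equation.
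\end{proof}

\subsection{The Cahen--Gutt moment map}

\begin{proof}[Proof of Theorem \ref{thm:CG}]
Fix $p\geq4n$. By Lemma \ref{lem:expansion}, \S\ref{subsec:tools} applies to $L=P$, where we use the measure $\omega^{[n]}$ to form the adjoint. The space $\ker P^*$ contains the constants. Let $C$ be its subspace of functions with zero integral, and put
\[
\mathcal X=W^{1,p}(\cS)\times C .
\]
Then $\cK$ is bounded from $W^{-2,p}_0$ to $\mathcal X$, where the subscript indicates distributions with zero integral.

A top degree form with zero integral is exact, and $\eta\mapsto\eta\wedge\omega^{[n-1]}$ is an isomorphism from $1$-forms to $(2n-1)$-forms. We can therefore choose $1$-forms $\eta(c)$, affine in $c\in C$, with
\[
\Lambda d\eta(c)=f-\mu(D)+c .
\]
Apply Proposition \ref{prop:wave2} to their span, and put $W=W_k(\eta(c))$. By Lemma \ref{lem:expansion},
\[
\mu(D+B+W)-f=PB+c+N(B)+E_k(B,c),
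\]
where
\[
E_k(B,c)=PW+N(B+W)-N(B)-\Lambda d\eta(c).
\]
Both $N(B)$ and $E_k(B,c)$ have zero integral.

We claim that the polynomial maps $E_k\colon\mathcal X\to W^{-2,p}_0$ tend to zero. Recall that $W^{1,p}\subset C^0$. Expanding with Lemma \ref{lem:expansion}, we find terms of four kinds.

\begin{enumerate}
\item Second order differential operators applied to $\delta_DW$, $Q(W,B)$ and $Q(W,W)$. These three tensors are $O(k^{-1/2})$ in $L^p$, by \eqref{eq:size}.

\item First order differential operators applied to $R^D*W$, $W*\delta_DB$, $B*\delta_DW$, $W*\delta_DW$ and $\tr(W\wedge d_DB)$, and to cubic contractions of $B$ and $W$ containing at least one factor $W$. All of these are again $O(k^{-1/2})$ in $L^p$.

\item The term $\frac12d\tr(B\wedge d_DW)\wedge\omega^{[n-2]}$. Since
\[
\tr(B\wedge d_DW)=\tr(d_DB\wedge W)-d\tr(B\wedge W),
\]
it is equal to a term of the second kind.

\item The term $d\big[\frac12\tr(W\wedge d_DW)\wedge\omega^{[n-2]}-\eta(c)\wedge\omega^{[n-1]}\big]$. The bracket is a polynomial in $c$ with weakly null coefficients. They tend to zero in $W^{-1,p}$, because the embedding $L^p\subset W^{-1,p}$ is compact.
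\end{enumerate}
In (1)--(3) the bounds hold for each multilinear coefficient in $(B,c)$, by Remark \ref{rem:coeff}. The claim follows.

By Lemma \ref{lem:fixed}, the map $(B,c)\mapsto-\cK\big(N(B)+E_k(B,c)\big)$ has fixed points $(B_k,c_k)\to0$ in $\mathcal X$. Put $W_k=W_k(\eta(c_k))$ and $\nabla_k=D+B_k+W_k$. Then $\mu(\nabla_k)=f$ as distributions.

To prove smoothness, note that $B_k=P^*w$ for some $w\in W^{4,p}$, and that
\[
PP^*w=f-\mu(D)-PW_k-N(B_k+W_k).
\]
If $B_k\in W^{j,p}$ with $j\geq1$, the right-hand side lies in $W^{j-2,p}$. Then $w\in W^{j+4,p}$, and so $B_k\in W^{j+1,p}$. Hence $\nabla_k$ is smooth.

Finally, $B_k\to0$ in $W^{1,p}\subset C^{1/2}$, and interpolation in \eqref{eq:size} gives $\|W_k\|_{C^\alpha}=O(k^{\alpha-1/2})$.
\end{proof}

\section{Solutions on non-compact manifolds}\label{sec:noncompact}

We now remove the compactness assumption in the equation for the Ricci tensor. On a domain with boundary the cokernel disappears, because of the following unique continuation property. As before, $L=\delta_D$.

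\begin{lemma}\label{lem:uc}
A smooth solution of $L^*w=0$ on $M$ which vanishes on a non-empty open set vanishes identically.
\end{lemma}
\begin{proof}
Using the auxiliary metrics, regard $w$ as a section of $S^2TM$ with values in densities. The equation says that $A^k_{ij}D_kw^{ij}=0$ for all $A\in\cS$. In particular $(D_uw)(\beta,\beta)=0$ for every null pair $(u,\beta)$. Parallel transport preserves null pairs. Hence, if the geodesic with initial velocity $u\in T_xM$ meets a zero of $w$, then $w_x(\beta,\beta)=0$ for every null pair $(u,\beta)$.

Let $Z$ be the interior of the zero set of $w$. Let $Z'$ be the set of points $x$ such that $\exp_xu\in Z$ for some $u$. Then $Z'$ is open and contains the closure of $Z$. For $x\in Z'$ the vectors $u$ with this property form a non-empty open set. The covectors forming a null pair with one of them fill a set with non-empty interior, and so $w_x=0$. Thus $Z'\subset Z$, and $Z$ is open and closed.
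\end{proof}

\begin{proposition}\label{prop:extend}
In case \emph{(A)} or \emph{(S)}, let $M$ be non-compact and let $K\subset K'$ be compact subsets. Suppose that $r-\Ric^D$ is symmetric and vanishes near $K$. Given $j\in\mathbb N$ and $\epsilon>0$, there is $A\in\Gamma(\cS)$ with $\|A\|_{C^j(K)}<\epsilon$ and $\Ric^{D+A}=r$ near $K'$.
\end{proposition}
\begin{proof}
Choose a compact domain $M'$ with smooth boundary which contains $K'$ in its interior. Let $\chi$ be a cut-off function supported in the interior of $M'$ and equal to $1$ near $K'$. The tensor $q=\chi\,(r-\Ric^D)$ has compact support in $O=\operatorname{int}M'\setminus K$.

The operator $LL^*$ is strongly elliptic and formally self-adjoint. Its Dirichlet problem on $M'$ is therefore Fredholm of index zero from $W^{2,p}$ to $L^p$, with smooth kernel \cite[Chapter 6]{Mo}. An element $w$ of the kernel satisfies $L^*w=0$, by integration by parts. Its extension by zero is a weak solution of $L^*w=0$ on $M$, and it is smooth by ellipticity. By Lemma \ref{lem:uc}, $w=0$. So the Dirichlet problem has a bounded inverse $G\colon L^p\to W^{2,p}$.

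We repeat the proof of Theorem \ref{thm:compact} on $M'$, with $C=0$ and $\cK=L^*G$, and with the waves $W_k=W_k(q)$ supported in a fixed compact subset of $O$. We obtain tensors $B_k=L^*w_k$, smooth in the interior of $M'$, such that
\[
\Ric^{D+B_k+W_k}=\Ric^D+q,\qquad B_k\to0\ \text{ in }C^\alpha(M').
\]
Here $w_k=Ge_k$, and the right-hand side $e_k$ of \eqref{eq:LB} tends to zero weakly in $L^p$. Hence $w_k\to0$ uniformly.

On a fixed neighbourhood of $K$ both $q$ and $W_k$ vanish, and there $LL^*w_k=Q(B_k,B_k)$. Interior Schauder estimates show, by induction on $j$, that $B_k\to0$ in $C^j(K)$. It remains to take $A=\chi\,(B_k+W_k)$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Ricci} and \ref{thm:affine}]
We first show, in case (A) or (S), that whenever $r-\Ric^D$ is symmetric there is $A\in\Gamma(\cS)$ with $\Ric^{D+A}=r$. For compact $M$ this is Theorem \ref{thm:compact}, which also gives the approximation statement in Theorem \ref{thm:Ricci}.

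Otherwise, take a compact exhaustion $\varnothing=K_0\subset K_1\subset\cdots$ with $K_j\subset\operatorname{int}K_{j+1}$. Starting from $D_0=D$, Proposition \ref{prop:extend} gives connections $D_j\in D+\Gamma(\cS)$ with $\Ric^{D_j}=r$ near $K_j$ and
\[
\|D_{j+1}-D_j\|_{C^j(K_j)}<2^{-j}.
\]
They converge smoothly on compact sets to a solution.

Every symplectic manifold has a symplectic connection \cite{BCGRS}, and its Ricci tensor is symmetric. This proves Theorem \ref{thm:Ricci}.

For Theorem \ref{thm:affine}, the first Bianchi identity gives
\[
\Ric(Y,Z)-\Ric(Z,Y)=-\tr R(Y,Z).
\]
Up to sign, $\tr R$ is the curvature of the trivial real line bundle of densities, so it is exact. Conversely, let $D'$ be a Levi-Civita connection and $\tau$ a $1$-form. The connection $D_YZ=D'_YZ+\tau(Y)Z+\tau(Z)Y$ has $\tr R^D=(m+1)\,d\tau$. If the skew part of $r$ is exact, we can thus choose $\tau$ so that $r-\Ric^D$ is symmetric, and apply case (A). If $r$ is symmetric, we take $\tau=0$ and a metric with the given density. This density remains parallel, since $A$ is trace-free.
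\end{proof}

\section{Examples and consequences}\label{sec:examples}

\begin{corollary}
Every compact symplectic manifold admits a preferred symplectic connection, and also a symplectic connection with constant Cahen--Gutt moment map.
\end{corollary}
\begin{proof}
For $n\geq2$ take $r=0$ in Theorem \ref{thm:Ricci} and $f=\hat\mu$ in Theorem \ref{thm:CG}. For $n=1$, uniformisation and Moser's theorem give a metric of constant curvature with area form $\omega$. Its Levi-Civita connection has parallel curvature, and so it solves both equations.
\end{proof}

Let $\star_\nabla$ be the Fedosov star product determined by a symplectic connection alone, with formal parameter $\nu$. Up to normalisation, its trace density is $1+\kappa\nu^2\mu(\nabla)+O(\nu^3)$, where $\kappa$ is a non-zero universal constant \cite{Fe,LF1}. Commutators are $O(\nu)$, so we obtain the following.

\begin{corollary}
Every compact symplectic manifold has a symplectic connection such that
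\[
\int_M(F\star_\nabla F'-F'\star_\nabla F)\,\omega^n=O(\nu^4)\qquad\text{for all }F,F'\in C^\infty(M).
\]
\end{corollary}

\begin{example}
For $n\geq2$, the space $\mathbb{CP}^n$ with the Fubini--Study form has Ricci-flat symplectic connections. None of them is flat, since $p_1\neq0$. Likewise, every sphere of dimension at least three has a Ricci-flat torsion-free connection. The restrictions on the dimension in Theorems \ref{thm:Ricci} and \ref{thm:affine} are necessary. On a surface a Ricci-flat connection is flat, and a compact surface with a flat torsion-free connection has zero Euler characteristic \cite{Mi}.
\end{example}

\begin{remark}
Theorem \ref{thm:CG} is consistent with the obstructions of Futaki type. Let $\phi$ generate a circle action. By Proposition \ref{prop:GF}, the integral $\int_M\phi\,(\mu(\nabla)-\hat\mu)\,\omega^n$ has the same value for all the invariant symplectic connections. When this value is not zero, solutions of $\mu(\nabla)=\hat\mu$ still exist, but none of them is invariant.
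\end{remark}

\begin{remark}\label{rem:sharp}
The approximation statements are sharp in the following sense. If $A_k\to0$ in $L^2$, then \eqref{eq:Ric} shows that $\Ric^{D+A_k}\to\Ric^D$ as distributions. So weak convergence cannot be replaced by $L^2$ convergence in Theorem \ref{thm:Ricci}. If $A_k\to0$ in $C^\alpha$ with $\alpha>1/2$, then $A_k\to0$ in $W^{1/2,2}$ and $DA_k\to0$ in $W^{-1/2,2}$. Lemma \ref{lem:expansion} then shows that $\mu(D+A_k)\to\mu(D)$ as distributions. So Theorem \ref{thm:CG} fails for $\alpha>1/2$ unless $f=\mu(D)$.
\end{remark}

\section{Conclusions and future directions}

We have solved the existence problems for the equations of Bourgeois--Cahen and of Cahen--Gutt on all compact symplectic manifolds. We have also solved the global prescribed Ricci problem for torsion-free connections in dimension at least three. In dimension at least four, the symplectic solutions are dense in the topologies described above, so neither equation selects a canonical connection.

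We have not proved that the Ricci tensor and $\mu$ can be prescribed at the same time. This would say that the full moment map \eqref{eq:H} takes every admissible value on torsion-free connections. Our method gives a weaker statement. If the proof of Theorem \ref{thm:CG} is started from a connection with $\Ric^D=r$, then $\mu(\nabla_k)=f$ exactly, while $\Ric^{\nabla_k}\to r$ in $L^p$ by \eqref{eq:Ric} and \eqref{eq:size}. We also make no claim about the closedness of $\star_\nabla$ to all orders.

\end{document}
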